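\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage,enumerate,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \emph{#1}}

\title{Sensitivity beyond the Hermite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $Y$ be a long-memory Gaussian sequence with Hurst index $H$, such as fractional Gaussian noise or FARIMA, and let $G$ be a non-constant even function. When $H<3/4$, every square-integrable function of finitely many values of $G(Y)$ has short memory. We prove that the process $G(Y)$ nevertheless retains the long memory of $Y$ on an interval of values of $H$ extending strictly below $3/4$. On this interval, a shift of $Y$ can be estimated from the transformed data at the same rate $N^{H-1}$ as from $Y$ itself, and $G(Y)$ is not strongly mixing. In particular, $3/4$ is not the threshold in Rosenblatt's example $Y^2$. For non-even $G$, the same conclusions hold for all $H>1/2$, whatever the Hermite rank. For even functions of FARIMA$(0,d,0)$, both fail when $H<2/3$. There is therefore a phase transition which the Hermite rank does not locate.
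\end{abstract}

\noindent\textbf{Key words:} Long memory; Hermite rank; strong mixing; minimax rate; renormalization.\\
\textbf{AMS Classification:} 60G10, 60G15, 62M10.

\section{Introduction}

A stationary Gaussian sequence $\{Y(n)\}$ with mean $0$ and variance $1$ has \emph{long memory} with \emph{Hurst index} $H\in(1/2,1)$ when
\[
\gamma(n):=\Cov[Y(n),Y(0)]\sim b\,n^{2H-2},\qquad n\to\infty,
\]
for some $b>0$. In the \emph{Gaussian subordination} model one observes only $G(Y(n))$, for a measurable $G:\mathbb R\to\mathbb R$. How much of the memory survives is usually judged by the following integer. Let $H_k$ be the $k$-th Hermite polynomial.

\begin{Def}
If $\E G(Y(0))^2<\infty$, the \emph{Hermite rank} of $G$ is the least $k\ge1$ with $\E[G(Y(0))H_k(Y(0))]\ne0$.
\end{Def}

Its role comes from the theorems of Breuer and Major \cite{BM}, Dobrushin and Major \cite{DM} and Taqqu \cite{T}.

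\begin{Thm}\label{Thm:classical}
Let $G$ have Hermite rank $k$, and put $S_N=\sum_{n=1}^N[G(Y(n))-\E G(Y(n))]$.

\noindent$\bullet$ Central limit case: if $H<1-\frac1{2k}$, the covariances of $G(Y(n))$ are summable and $N^{-1/2}S_N$ is asymptotically normal.

\noindent$\bullet$ Non-central limit case: if $H>1-\frac1{2k}$, then $N^{-1-k(H-1)}S_N$ converges in law to a nonzero element of the $k$-th Wiener chaos.
\end{Thm}

This theorem concerns one statistic. Does the central limit case mean that the \emph{process} $G(Y)$ has lost the long memory? The question has arisen in two forms.

The first is sensitivity. Bai and Taqqu \cite{BT19,BT18} showed that ranks above one are unstable under a shift of $Y$. By \cite[Theorem 3.3]{BT19}, in the central limit case a shift $x_N$ leaves the limit of the partial sums unchanged as long as $x_N\ll N^{-1/(2k)}$. In $Y$ itself, a shift is already visible at the order $N^{H-1}$, which in this case is smaller by a power of $N$. The loss could be due to $G$, or merely to the use of a partial sum.

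The second is mixing. Rosenblatt \cite{R} used $Y^2$ with $H>3/4$ as an example of a process that is not strongly mixing. Bai and Taqqu \cite{BT16} proved that a polynomial $G(Y)$ is not strongly mixing if some polynomial of $G(Y)$ falls into the non-central limit case. As they note, this criterion gives nothing for $G(y)=y^2$ and $H<3/4$. Allowing several observations does not help. If $G$ is even, every square-integrable function of $G(Y(1)),\dots,G(Y(p))$ has rank at least two, so its partial sums obey the central limit theorem when $H<3/4$ (Arcones \cite{A}).

One would thus expect the threshold for even functions to be $3/4$. We show that it is not. The results are as follows.
\begin{enumerate}
\item For every non-constant $G$, the shift can be estimated at the optimal rate $N^{H-1}$ when $H>H^*(G)$. Here $H^*(G)<3/4$ if $G$ is even, and $H^*(G)=1/2$ otherwise.
\item In the same range, $G(Y)$ is not strongly mixing. For even $G$ and $H^*(G)<H\le3/4$, the mixing coefficients exceed a constant that does not depend on $G$.
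\item For even functions of FARIMA$(0,d,0)$, both statements fail when $H<2/3$.
\end{enumerate}
Hence for every function of rank $k\ge2$, long memory persists on part of the central limit range of Theorem \ref{Thm:classical}.

The main step is a renormalization of statistics. Adding up a statistic over many blocks loses some information about the shift, and adding products of block sums gains some. At $H=3/4$ the gain is strictly larger than the loss, so the construction can be iterated through all scales even when $H$ is slightly smaller. Related mechanisms are known in other models. Giacomin, Lacoin and Toninelli \cite{GLT} used a quadratic form with an inverse square root kernel to prove marginal relevance of disorder in pinning models. Sly \cite{S} showed that a second-order term can make the Kesten--Stigum bound for reconstruction on trees non-sharp. Nahum and Jacobsen \cite{NJ} study by the non-rigorous replica method what local measurements reveal about a critical field at large scales. Our net gain plays the role of the one-loop term in such calculations. None of these works is used in the proofs.

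The three results are stated in Sections \ref{Sec:shift}, \ref{Sec:mix} and \ref{Sec:weak}. Section \ref{Sec:aux} contains the auxiliary results, including the renormalization step, and Section \ref{Sec:proof} contains the proofs of the theorems. We write $\|\cdot\|_p$ for the $L^p$ norm and $\TV$ for total variation distance. ``Even'' and ``constant'' are meant almost everywhere. Throughout,
\[
a=2-2H,
\]
so that $H=3/4$ corresponds to $a=1/2$.

\section{How small a shift can be seen}\label{Sec:shift}

Since $H$ will vary, we work with a family of Gaussian sequences.

\begin{Def}\label{Def:regular}
A family of standardized stationary Gaussian sequences with covariances $\gamma=\gamma_H$, $1/2<H<1$, is \emph{regular} if there are $c_H>0$ and $b=b_H>0$ such that:
\begin{enumerate}[(a)]
\item there is a spectral density, and it is at least $c_H|\lambda|^{a-1}$ on $[-\pi,\pi]$;
\item $\omega_n:=\gamma(n+1)-2\gamma(n)+\gamma(n-1)\sim a(a+1)b\,n^{-a-2}$ as $n\to\infty$;
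\item on some interval $[H_0,3/4]$ with $1/2<H_0<3/4$, the numbers $c_H,b_H$ are bounded away from $0$ and $\infty$, the relation in (b) is uniform, and each $\gamma_H(n)$ is continuous in $H$.
\end{enumerate}
\end{Def}

Regular families include fractional Gaussian noise, FARIMA$(p,H-1/2,q)$ with fixed ARMA polynomials having no zeros on the unit circle, and Rosenblatt's family $\gamma_H(n)=(1+n^2)^{H-1}$.

Fix a regular family. Under $\PP_x$ we observe
\[
X(n)=G(Y(n)+x),
\]
and $\PP_{x,N}$ denotes the law of $(X(1),\dots,X(N))$. The function $G$ and the covariance are known. No moment or smoothness condition is imposed on $G$.

\begin{Thm}[Full sensitivity to a shift]\label{Thm:shift}
Let $G$ be measurable and not constant. There is $H^*(G)\in[1/2,3/4)$, equal to $1/2$ if $G$ is not even, with the following property. For each $H\in(H^*(G),1)$ there are $x_0>0$, $C<\infty$ and estimators $\widehat x_N=\widehat x_N(X(1),\dots,X(N))$ such that
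\begin{equation}\label{eq:rate}
\sup_{0\le x\le x_0}\PP_x\big(|\widehat x_N-x|>AN^{H-1}\big)\le C/A^2,\qquad N\ge1,\ A\ge1.
\end{equation}
If $G$ is even and $H\le3/4$, then $C$ depends only on the family. The rate cannot be improved, since
\begin{equation}\label{eq:lower}
\TV(\PP_{x,N},\PP_{x',N})\le C|x-x'|N^{1-H}.
\end{equation}
\end{Thm}

\begin{Rem}
Let $G$ be even and $H^*(G)<H<3/4$, and take $N^{H-1}\ll x_N\ll N^{-1/4}$. For any fixed square-integrable function of finitely many observations, the shift $x_N$ moves the mean of the partial sum by $O(Nx_N^2)=o(\sqrt N)$. Yet \eqref{eq:rate} shows that $\TV(\PP_{x_N,N},\PP_{0,N})\to1$.
\end{Rem}

\section{Rosenblatt's example below $H=3/4$}\label{Sec:mix}

Take $x=0$. Let $\mathcal F_-=\sigma(X(i):i\le0)$ and $\mathcal F_n^+=\sigma(X(i):i\ge n)$, and put
\[
\alpha(n)=\sup_{A\in\mathcal F_-,\,B\in\mathcal F_n^+}|\PP(A\cap B)-\PP(A)\PP(B)|.
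\]
The process is \emph{strongly mixing} if $\alpha(n)\to0$.

\begin{Thm}[Failure of strong mixing]\label{Thm:mix}
Let $G$ be measurable and not constant, and let $H>H^*(G)$. Then $\inf_n\alpha(n)>0$. If $G$ is even and $H\le3/4$, this infimum is bounded below by a positive constant depending only on the family.
\end{Thm}

\begin{Rem}
The uniformity in $G$ holds however little a single observation reveals. For example, $G$ may be the indicator of a very short symmetric interval. A poor $G$ only moves our bound $H^*(G)$ closer to $3/4$, and increases the scale from which the construction becomes effective.
\end{Rem}

\section{On the existence of a phase transition}\label{Sec:weak}

For even functions, some restriction on $H$ is necessary. Let
\[
\beta(n)=\E\sup_{B\in\mathcal F_n^+}|\PP(B\mid\mathcal F_-)-\PP(B)|\ \ge\ \alpha(n)
\]
be the coefficient of absolute regularity.

\begin{Thm}\label{Thm:weak}
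Let $Y$ be FARIMA$(0,H-1/2,0)$ with $1/2<H<2/3$, and let $G$ be even. There is $C=C(H)$ such that for all $x,N,n$,
\[
\TV(\PP_{x,N},\PP_{0,N})\le C(N|x|^3)^{1/2}\qquad\text{and}\qquad\beta(n)\le Cn^{3H/2-1}.
\]
\end{Thm}

\begin{Rem}
When $H<2/3$ we have $N^{H-1}\ll N^{-1/3}$, so \eqref{eq:rate} fails. For this family and any non-constant even $G$, the smallest admissible $H^*(G)$ therefore lies in $[2/3,3/4)$. We do not determine its value, nor whether the behavior changes only once as $H$ increases. The exact rate for $H<2/3$ also remains open.
\end{Rem}

\section{Auxiliary results}\label{Sec:aux}

The letters $c,C$ denote positive constants which may change between occurrences. In Lemmas \ref{Lem:decomp}--\ref{Lem:cov} they depend only on the Gaussian sequence, and they are uniform for $H\in[H_0,3/4]$. We write $\wick{U^k}$ for the Wick power of a centered Gaussian variable, and $\Phi^{[k]}$ for the component of $\Phi$ in the $k$-th Wiener chaos. Besides Wick's formula, we use two standard facts (Janson \cite[Chapters 3--5]{J}):
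\begin{itemize}
\item conditional expectation given a closed Gaussian subspace acts on the $k$-th chaos as the $k$-th tensor power of the orthogonal projection onto that subspace;
\item (hypercontractivity) $\|\Phi^{[k]}\|_p\le(p-1)^{k/2}\|\Phi^{[k]}\|_2$ for $p\ge2$.
\end{itemize}

We first split $Y$ into scales, using P\'olya's representation of a convex function as a mixture of triangles.

\begin{Lem}\label{Lem:decomp}
There is an integer $\ell_0$, uniform for $H\in[H_0,3/4]$, such that $cm^{-a-2}\le\omega_m\le Cm^{-a-2}$ for $m>\ell_0$, and $Y$ can be realized as
\[
Y=V+\sum_{m>\ell_0}\xi_m.
\]
The summands are independent centered stationary Gaussian sequences, $\xi_m$ has covariance $\omega_m(m-|n|)_+$, and the covariance of $V$ vanishes for $|n|\ge\ell_0$.
\end{Lem}

\begin{proof}
We have $\gamma(n)=\sum_{m\ge1}\omega_m(m-|n|)_+$, because both sides tend to zero and have the same second differences on $n\ge1$. In particular $\gamma(n)\sim bn^{-a}$, uniformly for $H\in[H_0,3/4]$. The Fourier transform of $(m-|n|)_+$ is $K_m(\lambda)=\sin^2(m\lambda/2)/\sin^2(\lambda/2)\ge0$. It suffices to show that $\sum_{m\le\ell}\omega_mK_m\ge0$ for large $\ell$.

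If $|\lambda|\ge A/\ell$, then
\[
\sum_{m>\ell}\omega_mK_m(\lambda)\le C\ell^{-a-1}\lambda^{-2}\le CA^{-a-1}|\lambda|^{a-1}.
\]
For a large fixed $A$, the claim then follows from Definition \ref{Def:regular}(a). If $|\lambda|<A/\ell$, then $K_m(\lambda)\ge cm^2$ for $m\le\ell/A$. Only boundedly many $\omega_m$ are negative, so $\sum_{m\le\ell}\omega_mK_m(\lambda)\ge c(\ell/A)^{1-a}-C$. This is positive for large $\ell$.
\end{proof}

For $\ell\ge\ell_0$, put
\[
U_\ell=\sum_{m>\ell}\xi_m,\qquad\cG_\ell=\sigma(\xi_m:m>\ell).
\]
The covariance of $U_\ell$ at lag $n$ lies between $0$ and $C\max(\ell,|n|)^{-a}$, and it equals $\gamma(n)$ when $|n|\ge\ell$. We shall repeatedly use the following property.
\begin{quote}
(I) The restrictions of $(V,(\xi_m))$ to sets of sites at mutual distance at least $\ell$ are conditionally independent given $\cG_\ell$.
\end{quote}

Let $I$ be an interval of $L\ge\ell_0$ integers. A variable $\Phi\in L^2$ is \emph{local on $I$} if it is a function of $(W(i))_{i\in I}$, where $W=Y$, or $W=U_\ell$ for some $\ell\le L$. It is \emph{even} if it is unchanged when $W$ is replaced by $-W$. Its \emph{responses} are
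\[
R_k(\Phi)=\frac{d^k}{dx^k}\E\Phi(W+x)\Big|_{x=0},\qquad k\ge1.
\]
For a function of one variable, these derivatives define the power rank of Ho and Hsing \cite{HH}, which equals the Hermite rank \cite[Proposition 4.1]{BT19}. The next lemma is a form of this identity which is uniform in the length of the interval.

\begin{Lem}\label{Lem:local}
Let $\Phi$ be local on $I$, let $i_0\in I$, and let $r\ge1$ be an integer.
\begin{enumerate}[(a)]
\item There is a $\cG_L$-measurable Gaussian variable $\eta_I$, not depending on $\Phi$, with $\E\eta_I^2\le CL^a$ and $R_k(\Phi)=\E[\Phi\,\wick{\eta_I^k}]$. In particular $|R_k(\Phi)|\le C_kL^{ka/2}\|\Phi\|_2$.
\item For all $k\ge1$, $\|\E[\Phi^{[k]}\mid\cG_{rL}]\|_2\le\min(1,Cr^{-a/2})^k\|\Phi^{[k]}\|_2$.
\item For $k=1,2$,
\[
\Big\|\E[\Phi^{[k]}\mid\cG_{rL}]-\frac{R_k(\Phi)}{k!}\wick{U_{rL}(i_0)^k}\Big\|_2\le Cr^{-(ka+1)/2}\|\Phi\|_2.
\]
\end{enumerate}
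\end{Lem}

\begin{proof}
For $z\in\mathbb R^I$ let $s(z)=\sum_iz_i$ and $Q(z)=\sum_{i,j}z_iz_j(L-|i-j|)\ge0$. For $\ell\ge L$,
\begin{equation}\label{eq:two}
\Var(z\cdot U_\ell)=s(z)^2\sum_{m>\ell}(m-L)\omega_m+Q(z)\sum_{m>\ell}\omega_m.
\end{equation}
Consequently
\begin{equation}\label{eq:coercive}
\Var(z\cdot W)\ge\Var(z\cdot U_L)\ge c\big(L^{-a}s(z)^2+L^{-a-1}Q(z)\big).
\end{equation}
Thus $z\cdot U_L\mapsto s(z)$ is a linear functional of squared norm at most $CL^a$. Let $\eta_I$ represent it in the span of $(U_L(i))_{i\in I}$. Then $\Cov[\eta_I,W(i)]=1$ on $I$, so
\[
\E\Phi(W+x)=\E\big[\Phi(W)\exp(x\eta_I-x^2\E\eta_I^2/2)\big].
\]
This proves (a).

By \eqref{eq:two} and \eqref{eq:coercive}, the projection $\Pi:z\cdot W\mapsto z\cdot U_{rL}$ has norm at most $\min(1,Cr^{-a/2})$, which proves (b).

The map $\Pi_0:z\cdot W\mapsto s(z)U_{rL}(i_0)$ also has norm at most $Cr^{-a/2}$. Apply \eqref{eq:two} to $z'=z-s(z)\mathbf 1_{\{i_0\}}$. Since $s(z')=0$ and $Q(z')\le2Q(z)+2Ls(z)^2$, we get $\|\Pi-\Pi_0\|\le Cr^{-(a+1)/2}$. Hence $\|\Pi^{\otimes k}-\Pi_0^{\otimes k}\|\le Cr^{-(ka+1)/2}$ for $k=1,2$. Finally,
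\[
\Pi_0^{\otimes k}\Phi^{[k]}=\frac{R_k(\Phi)}{k!}\wick{U_{rL}(i_0)^k},
\]
as one checks on the variables $\wick{(z\cdot W)^k}$, which span the chaos. This proves (c).
\end{proof}

\begin{Lem}\label{Lem:cov}
\begin{enumerate}[(a)]
\item If $\Phi$ is local on $I$ and $\Psi$ depends only on sites at distance at least $rL$ from $I$, then $|\Cov[\Phi,\Psi]|\le Cr^{-a/2}\|\Phi\|_2\|\Psi\|_2$.
\item If $\Phi_1,\dots,\Phi_n$ are local on consecutive disjoint intervals of length $L$, then
\[
\Var\Big(\sum_t\Phi_t\Big)\le Cn\Big(\sum_{r=1}^nr^{-ma}\Big)\max_t\|\Phi_t\|_2^2
\]
with $m=1$. If all the $\Phi_t$ are even, this holds with $m=2$.
\end{enumerate}
\end{Lem}

\begin{proof}
By (I), the covariance of two variables at distance at least $rL$ equals that of their conditional expectations given $\cG_{rL}$. Apply Lemma \ref{Lem:local}(b) to one of them for (a), and to both for (b). An even variable has no odd chaos components.
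\end{proof}

A \emph{statistic at scale $L$} is a function of $X(1),\dots,X(L)$. Taking $x=0$, we regard it as a local variable on $[1,L]$. If $G$ is even, every statistic is even. From now on,
\[
m=2\ \text{ if $G$ is even},\qquad m=1\ \text{ otherwise}.
\]

\begin{Lem}\label{Lem:start}
If $G$ is not constant, then for each $H$ there is a bounded statistic $F$ with $R_m(F)\ne0$.
\end{Lem}

\begin{proof}
Let $f=\arctan G-\E\arctan G(Y(0))$ and $f_k=\E[f(Y(0))H_k(Y(0))]$. Let $k_0\ge1$ be the rank of $f$. We take $F=\prod_{i=1}^pf(Y(ir))$ with $r$ large. The correlations $\rho_{ij}=\gamma(r|i-j|)$ are then positive and of exact order $r^{-a}$.

For a standardized Gaussian vector $(Z_i)$ with small correlations $\rho_{ij}$, the function $\E\prod_if(Z_i+x_i)$ is smooth in $(\rho,x)$ and satisfies $\partial_{\rho_{ij}}=\partial_i\partial_j$, where $\partial_i=\partial/\partial x_i$. Both facts follow from the Gaussian density. The term of order $s$ in the Taylor expansion of $R_m(F)$ in $\rho$ is therefore
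\[
\frac1{s!}\Big(\sum_{i<j}\rho_{ij}\partial_i\partial_j\Big)^s\Big(\sum_i\partial_i\Big)^m,
\]
with each monomial $\prod_i\partial_i^{n_i}$ replaced by $\prod_if_{n_i}$. We show that the first nonzero term has no cancellation. It then has exact order $r^{-as}$ and dominates the remainder.

If $G$ is even, take $p=2$. The first nonzero term is $2f_{k_0}^2\rho_{12}^{k_0-1}/(k_0-1)!$.

Otherwise, let $k_1$ be the least odd integer with $f_{k_1}\ne0$, and take $p=k_1+2$. Each monomial has odd degree. So in a monomial that contributes, one exponent is at least $k_1$ and all are at least $k_0$. The contributing monomials of the smallest possible degree have exponents $(k_1,k_0,\dots,k_0)$ in some order, and all have the sign of $f_{k_1}f_{k_0}^{p-1}$. Such a monomial does occur. Indeed, $(k_1-1,k_0,\dots,k_0)$ has even sum and no entry exceeds the sum of the others, so it is the degree sequence of a multigraph without loops.
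\end{proof}

We come to the renormalization step. Let $G$ be even. For a statistic $F$ at scale $L\ge\ell_0$, let $F_t$ be its translate by $tL$. Given $\delta\in(0,1)$ and an integer $J$, call $F$ \emph{$J$-good} if
\begin{equation}\label{eq:good}
\E F=0,\qquad|F|\le2J^4,\qquad\E\Big(\sum_{t=0}^{s-1}F_t\Big)^2\le s\quad(1\le s\le J^8),\qquad\frac b2L^{-a}R_2(F)\ge\sqrt{\frac\delta J}.
\end{equation}

\begin{Pro}[Renormalization]\label{Pro:RG}
There are $\delta$ and $J_0$, depending only on the family, with the following property. Let $G$ be even, $J\ge J_0$ and $1/2\le a\le1/2+J^{-2}$. If there is a $J$-good statistic at scale $L$, then there is a statistic at scale $2^JJ^8L$ which is both $J$-good and $(J-1)$-good.
\end{Pro}

\begin{proof}
In this proof, $C$ depends only on the family. The terms $o(1)$ tend to zero as $J\to\infty$ with $\delta$ fixed, uniformly in everything else. Put
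\[
M=J^4,\qquad n=2^J,\qquad\rho=\sqrt{\delta/J},\qquad\widehat R=\tfrac b2L^{-a}R_2,\qquad\cG=\cG_{ML}.
\]
Let $F$ be $J$-good. Multiplying it by a number in $(0,1]$, we may assume that $\widehat R(F)=\rho$. The restriction on $a$ gives
\begin{equation}\label{eq:nearcrit}
t^a=(1+o(1))t^{1/2},\qquad1\le t\le nM^4.
\end{equation}

\step{Step 1: the new statistic.} Fix $1\le s\le M^2$. For $0\le u<sn$, let
\[
A_u=\{t:uM^2\le t<(u+1)M^2-M\},\qquad Z_u=M^{-1}\sum_{t\in A_u}F_t.
\]
The $Z_u$ are centered, even, and local on consecutive intervals of length $M^2L$. They satisfy $\E Z_u^2\le1$ and $|Z_u|\le2M^2$. Because of the gaps between the sets $A_u$, they are conditionally independent given $\cG$.

For each integer \emph{level} $j$ with $\sqrt J\le j\le J-2$, divide $[0,sn)$ into consecutive intervals of length $2^{j+2}$. In each of them, pair the first quarter with the third and the second with the fourth. This gives $sn/2^{j+1}$ \emph{pairs} $(B,B')$ at level $j$, with $|B|=|B'|=2^j$. Writing $z(B)=\sum_{u\in B}z_u$, define
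\[
\cP(z)=\sum_{(B,B')}|B|^{-1/2}z(B)z(B')=\sum_{u<v}K_{uv}z_uz_v,
\]
where the first sum is over the pairs of all levels, and $K$ is symmetric with zero diagonal. The sets $B\times B'$ are disjoint, since the smallest dyadic interval containing $u\in B$ and $v\in B'$ determines the level. Hence
\begin{equation}\label{eq:K}
\sum_vK_{uv}^2\le J,\qquad K_{uv}=0\ \text{ unless }\ |u-v|\ge2^{\sqrt J}+1.
\end{equation}
Set
\[
T^{(s)}=\sum_{u<sn}Z_u+\theta\,\cP(Z),\qquad\theta=2\sqrt2\,\rho.
\]
Then $T=T^{(1)}$ is a statistic at scale $L'=nM^2L$, and $T^{(s)}$ is the sum of $s$ consecutive translates of $T$. We shall prove that
\begin{align}
\widehat R(T)&\ge\rho Mn\,(1+4\delta-o(1)),\label{eq:response}\\
\Var\,T^{(s)}&\le sn\,\big(1+(4+4\log2)\delta+C\delta^2+o(1)\big).\label{eq:variance}
\end{align}
The squared response thus gains $8\delta$ while the variance gains only $(4+4\log2)\delta<6.8\,\delta$.

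\step{Step 2: conditional means.} Let $\widehat U_t=(bL^{-a})^{-1/2}U_{ML}(tL+1)$, and let $\Gamma$ be the covariance of this sequence. Then $0\le\Gamma(t)\le C(1+|t|)^{-1/2}$. By \eqref{eq:nearcrit},
\begin{equation}\label{eq:Gamma}
\Gamma(t)=(1+o(1))|t|^{-1/2}\quad(M\le|t|\le nM^4),\qquad\sum_{|t|\le nM^4}\Gamma(t)^2\le(2\log2+o(1))J.
\end{equation}
Write
\[
w_u=\E[Z_u\mid\cG]=q_u+e_u,\qquad q_u=\frac\rho M\sum_{t\in A_u}\wick{\widehat U_t^2},\qquad\zeta_u=Z_u-w_u.
\]
We claim that for every real vector $z$ with Euclidean norm $|z|$,
\begin{equation}\label{eq:qe}
\Big\|\sum z_uq_u\Big\|_2^2\le(4\log2+o(1))\delta|z|^2,\quad\Big\|\sum z_uq_u\Big\|_8\le C\sqrt\delta\,|z|,\quad\Big\|\sum z_ue_u\Big\|_8\le CM^{-1/2}|z|.
\end{equation}
The variables $\wick{\widehat U_t^2}$ have covariance $2\Gamma^2$. Bounding the norm of this matrix by its row sums and using \eqref{eq:Gamma} gives the first inequality. The second follows by hypercontractivity.

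For the third, $e_u=M^{-1}\sum_{t\in A_u}\epsilon_t$, where $\epsilon_t=\E[F_t\mid\cG]-\rho\,\wick{\widehat U_t^2}$ has chaos components of orders $k=2,4,\dots$ only. For integers $r\ge M$ and large $J$,
\[
\|\E[\epsilon_t^{[k]}\mid\cG_{rL}]\|_2\le C4^{-k}r^{-1}.
\]
For $k=2$ this is Lemma \ref{Lem:local}(c), because conditioning turns $\wick{U_{ML}^2}$ into $\wick{U_{rL}^2}$. For $k\ge4$ it follows from Lemma \ref{Lem:local}(b), since $(Cr^{-1/4})^k\le C^4r^{-1}(CM^{-1/4})^{k-4}$. Take $r=\max(M,|t-t'|-1)$, and use (I) if $r>M$. By the Cauchy--Schwarz inequality,
\[
|\E\,\epsilon_t^{[k]}\epsilon_{t'}^{[k]}|\le C16^{-k}\max(M,|t-t'|)^{-2}.
\]
The row sums are at most $C16^{-k}/M$. So the $k$-th component of $\sum z_ue_u$ has $L^2$ norm at most $C4^{-k}M^{-1/2}|z|$. Hypercontractivity and $\sum_k7^{k/2}4^{-k}<\infty$ complete the proof of \eqref{eq:qe}.

It follows that for each pair,
\begin{equation}\label{eq:pairerror}
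\|w(B)w(B')-q(B)q(B')\|_2\le CM^{-1/2}|B|.
\end{equation}
The variable in \eqref{eq:pairerror} is an even function of $U_{ML}$, local on an interval of length $4|B|M^2L$.

\step{Step 3: the response.} Take $s=1$. Clearly $\widehat R(Z_u)=\rho(M-1)$. For a pair $(B,B')$, the variable $\eta_I$ of Lemma \ref{Lem:local}(a) attached to the interval just mentioned is $\cG$-measurable. Hence
\[
\widehat R\big(Z(B)Z(B')\big)=\widehat R\big(w(B)w(B')\big).
\]
Shifting $\widehat U$ by $y$ changes the mean of $\wick{\widehat U_t^2}\,\wick{\widehat U_{t'}^2}$ by $4y^2\Gamma(t-t')+y^4$, and $\widehat R$ is the coefficient of $y^2$. Therefore
\[
\widehat R\big(q(B)q(B')\big)=\frac{4\rho^2}{M^2}\sum_{u\in B,\,v\in B'}\ \sum_{t\in A_u,\,t'\in A_v}\Gamma(t'-t)\ge(2\sqrt2-o(1))\rho^2M|B|^{3/2}.
\]
Here we used \eqref{eq:Gamma} and Jensen's inequality, the average of $t'-t$ being $2|B|M^2$. By Lemma \ref{Lem:local}(a), \eqref{eq:nearcrit} and \eqref{eq:pairerror}, replacing $q$ by $w$ changes the left side by at most $CM^{1/2}|B|^{3/2}$. This is negligible, as $\rho^2M^{1/2}=\delta J\to\infty$. Each level thus contributes to $\widehat R(T)$ at least
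\[
\theta\cdot\frac n{2|B|}\cdot|B|^{-1/2}\cdot(2\sqrt2-o(1))\rho^2M|B|^{3/2}=(4-o(1))\rho^3Mn.
\]
There are $(1-o(1))J$ levels, and \eqref{eq:response} follows.

\step{Step 4: the variance.} Let $h_u=\sum_vK_{uv}w_v$. Then
\begin{equation}\label{eq:three}
T^{(s)}=\sum_u\zeta_u(1+\theta h_u)+\theta\sum_{u<v}K_{uv}\zeta_u\zeta_v+\E[T^{(s)}\mid\cG].
\end{equation}
Given $\cG$, the $\zeta_u$ are independent and centered. So the three terms are uncorrelated.

The first term has variance at most $\sum_u\E[Z_u^2(1+\theta h_u)^2]$. We have $\E h_u=0$, and $\|\theta h_u\|_4\le C\delta+o(1)$ by \eqref{eq:K} and \eqref{eq:qe}. By \eqref{eq:K} and Lemma \ref{Lem:cov}(a),
\[
|\Cov[Z_u^2,(1+\theta h_u)^2]|\le C2^{-\sqrt J/4}M^4=o(1).
\]
Hence the first variance is at most $sn(1+C\delta^2+o(1))$.

In the same way, $\E\zeta_u^2\zeta_v^2\le\E Z_u^2Z_v^2\le1+o(1)$ whenever $K_{uv}\ne0$. So the second variance is at most
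\[
(1+o(1))\,\theta^2snJ/2=sn(4\delta+o(1)).
\]

The third term equals
\begin{equation}\label{eq:mean}
\sum_uq_u+\theta\,\cP(q)+\mathcal E,\qquad\mathcal E=\sum_ue_u+\theta\big(\cP(w)-\cP(q)\big).
\end{equation}
By \eqref{eq:pairerror} and Lemma \ref{Lem:cov}(b), the part of $\cP(w)-\cP(q)$ coming from one level has variance at most $CsnJ/M$. Summing standard deviations over the levels and using \eqref{eq:qe},
\begin{equation}\label{eq:E}
(\Var\,\mathcal E)^{1/2}\le C\sqrt{sn}\,M^{-1/2}(1+\theta J^{3/2})\le C\sqrt{sn}/J.
\end{equation}
Next,
\[
\cP(q)=\frac{\rho^2}{2M}\sum_{0\le t,t'<snM^2}k(t,t')\,\wick{\widehat U_t^2}\,\wick{\widehat U_{t'}^2},
\]
where $k(t,t')=K_{uv}/M$ on $A_u\times A_v$ and $k=0$ elsewhere. Like $\Gamma(t-t')$, the kernel $k(t,t')$ lies between $0$ and $C(1+|t-t'|)^{-1/2}$. Write $g_{ij}=(1+|t_i-t_j|)^{-1/2}$, and let $p_1,p_2,p_3$ be the products $g_{12}g_{34}$, $g_{13}g_{24}$, $g_{14}g_{23}$. Wick's formula gives
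\[
\Var\,\cP(q)\le\frac{C\rho^4}{M^2}\sum_{t_1,\dots,t_4}p_1\big(p_2^2+p_3^2+p_1p_2+p_1p_3+p_2p_3\big).
\]
Since $2p_2p_3\le p_2^2+p_3^2$, by symmetry it suffices to sum
\[
p_1p_2^2\le\tfrac12(g_{12}^2+g_{34}^2)\,g_{13}^2g_{24}^2.
\]
Each of the two products on the right is indexed by a tree, and $g^2$ has row sums $O(J)$. The sum is therefore at most $CsnM^2J^3$, and $\Var(\theta\cP(q))\le C\delta^3sn$. Together with \eqref{eq:qe} and \eqref{eq:E}, this bounds the third variance in \eqref{eq:three} by
\[
sn\big(\sqrt{4\delta\log2}+C\delta^{3/2}+o(1)\big)^2\le sn\big(4\delta\log2+C\delta^2+o(1)\big).
\]
This proves \eqref{eq:variance}. We now fix $\delta$ so small that $\Var\,T^{(s)}\le(1+7\delta)sn$ for all large $J$ and all $s\le M^2$.

\step{Step 5: truncation.} Take $s=1$. If the variables $\Phi_i$ are conditionally independent given $\cG$, then symmetrization and Khintchine's inequality give
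\begin{equation}\label{eq:MZ}
\Big\|\sum_i\big(\Phi_i-\E[\Phi_i\mid\cG]\big)\Big\|_p\le C\Big\|\sum_i\Phi_i^2\Big\|_{p/2}^{1/2},\qquad p=4,8.
\end{equation}
Let $B$ be an interval with $2^{\sqrt J}\le|B|\le n$, and let $D=\sum_{u\in B}(Z_u^2-\E Z_u^2)$. Then $|D|\le CM^4|B|$, and $\E D^2\le CM^8J|B|$ by Lemma \ref{Lem:cov}(b). So $\E D^4\le CM^{16}J|B|^3\le|B|^4$ for large $J$. By \eqref{eq:MZ} and \eqref{eq:qe},
\[
\|\zeta(B)\|_8+\|Z(B)\|_8\le C|B|^{1/2}.
\]
At a fixed level, the variables $|B|^{-1/2}Z(B)Z(B')$ are conditionally independent and have $L^4$ norm at most $C|B|^{1/2}$. Applying \eqref{eq:MZ} at each level gives
\[
\|T-\E[T\mid\cG]\|_4\le C\sqrt n\,(1+\theta J)\le C\sqrt{nJ}.
\]
The variable $\sum q_u+\theta\cP(q)$ in \eqref{eq:mean} is a Gaussian polynomial of degree four with variance at most $Cn$. After centering, its $L^4$ norm is at most $C\sqrt n$. In view of \eqref{eq:E},
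\[
\widetilde T:=\frac{T-\E T}{\sqrt{(1+7\delta)n}}=T'+T'',\qquad\|T'\|_4\le C\sqrt J,\quad\|T''\|_2\le C/J.
\]

Truncate $\widetilde T$ at $\pm J^4/2$ and subtract the mean. Call the result $F'$. It is a statistic at scale $L'$, and $|F'|\le J^4\le2(J-1)^4$. Since $(|\widetilde T|-J^4/2)_+\le|T''|+2T'^2/J^4$, we have $\|F'-\widetilde T\|_2\le C/J$. By Step 4 and Lemma \ref{Lem:cov}(b), the sum of $s\le J^8$ consecutive translates of $F'$ has $L^2$ norm at most
\[
\sqrt s\,\big(1+C\sqrt{\log J}/J\big)=\sqrt s\,(1+o(1)).
\]
By \eqref{eq:response}, \eqref{eq:nearcrit} and Lemma \ref{Lem:local}(a),
\[
\frac b2L'^{-a}R_2(F')\ge\frac{(nM^2)^{-a}\widehat R(T)}{\sqrt{(1+7\delta)n}}-\frac CJ\ge\rho\Big(\frac{1+4\delta}{\sqrt{1+7\delta}}-o(1)\Big).
\]
The last fraction exceeds one, whereas $\sqrt{\delta/(J-1)}=(1+o(1))\rho$. So for large $J$, a multiple $(1-o(1))F'$ satisfies \eqref{eq:good} both for $J$ and for $J-1$.
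\end{proof}

The next proposition defines $H^*(G)$. It is all that we need from the preceding construction.

\begin{Pro}\label{Pro:sensitive}
Let $G$ be non-constant. There is $H^*(G)\in[1/2,3/4)$, equal to $1/2$ if $G$ is not even, such that the following holds for each $H>H^*(G)$. There are $c_0>0$, $L_0\ge\ell_0$, and statistics $T_L$ at every scale $L\ge L_0$, with
\begin{equation}\label{eq:sensitive}
|T_L|\le1,\qquad R_m(T_L)\ge c_0L^{ma/2}.
\end{equation}
If $G$ is even and $H\le3/4$, then $c_0$ depends only on the family.
\end{Pro}

\begin{proof}
$\bullet$ Suppose first that $ma<1$, that is, $G$ is not even or $H>3/4$. Take $F$ from Lemma \ref{Lem:start}, centered and viewed at a scale $L_1\ge\ell_0$. Let $S$ be the sum of its first $\lfloor L/L_1\rfloor$ translates. Then $|R_m(S)|\ge cL$, and $\|S\|_2\le CL^{1-ma/2}$ by Lemma \ref{Lem:cov}(b). Put
\[
D=\E\big[\wick{\eta_{[1,L]}^m}\ \big|\ X(1),\dots,X(L)\big].
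\]
Since $R_m(S)=\E[SD]$, we have $\|D\|_2\ge cL^{ma/2}$. Also $\|D\|_4\le CL^{ma/2}$. By H\"older's inequality, $\|D\|_1\ge\|D\|_2^3/\|D\|_4^2\ge cL^{ma/2}$. Take $T_L=\mathrm{sgn}(D)$, so that $R_m(T_L)=\|D\|_1$.

\medskip\noindent$\bullet$ Now let $G$ be even and $H\le3/4$. Take $F$ from Lemma \ref{Lem:start} at $H=3/4$, viewed at a scale at least $\ell_0$, with its sign chosen so that $R_2(F)>0$. The response is a continuous function of a nonsingular covariance matrix. It therefore stays bounded away from zero for $H$ near $3/4$. For a suitable constant $C_G$, the statistic $C_GJ^{-1/2}(F-\E F)$ then satisfies the last condition in \eqref{eq:good}. By Lemma \ref{Lem:cov}(b), sums of $s\le J^8$ translates of it have variance $O(s\log J/J)$. Hence there is $J_G\ge J_0$ such that this statistic, with $J=J_G$, is $J_G$-good for all $a\in[1/2,1/2+J_G^{-2}]$.

Set $H^*(G)=3/4-J_G^{-2}/2$. Applying Proposition \ref{Pro:RG} with $J=J_G,J_G-1,\dots,J_0+1$ gives a $J_0$-good statistic at some scale $L_0$. Applying it repeatedly with $J=J_0$ gives $J_0$-good statistics at all the scales $(2^{J_0}J_0^8)^iL_0$, $i\ge0$. Given $L\ge L_0$, take the statistic at the largest of these scales not exceeding $L$, and divide it by $2J_0^4$. This gives \eqref{eq:sensitive} with $c_0$ depending only on the family.
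\end{proof}

The last lemma serves for Theorem \ref{Thm:weak}. Let $d=H-1/2\in(0,1/6)$, and write the FARIMA$(0,d,0)$ sequence as $Y(i)=\sum_{j\ge0}\psi_j\varepsilon(i-j)$. Here the $\varepsilon(i)$ are i.i.d.\ centered Gaussian and $\sum_j\psi_jz^j=(1-z)^{-d}$. Put
\[
\mu(i)=\E[Y(i)\mid\varepsilon(j),\ j\le0],\qquad i\ge1.
\]
Let $W$ be either $(Y(i))_{i\in\mathbb Z}$ or $(Y(i)-\mu(i))_{i\ge1}$. For $R\ge1$, an \emph{$R$-bump} is a function $u:\mathbb Z\to\mathbb R$, supported in $[-R,R]$ and in the index set of $W$, with $|u(i+1)-u(i)|\le1/R$ for all $i$.

The proof uses the sign clusters of Lupu \cite{L} and Lupu and Werner \cite{LW}. The condition $H<2/3$ is the mean-field condition for these clusters, and it corresponds to dimension greater than six for the Gaussian free field. See \cite{CD,DPR,RSZ} for cluster estimates in that regime. We prove directly the one estimate needed here.

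\begin{Lem}\label{Lem:cluster}
Let $u=\sum_j\theta_ju_j$ be a finite sum, where $u_j$ is an $R_j$-bump. Then the finite-dimensional laws of $|W+u|$ and $|W|$ are within total variation distance $C\big(\sum_j|\theta_j|R_j^{1/3}\big)^{3/2}$, where $C=C(H)$.
\end{Lem}

\begin{proof}
\step{Reduction to a finite interval.} The Fourier coefficients of $|1-e^{i\lambda}|^{2d}$ sum to zero. Those of order $n\ne0$ are negative and $O(|n|^{-1-2d})$. So this function is a multiple of $1-\widehat p(\lambda)$, where $p$ is a symmetric probability on $\mathbb Z\setminus\{0\}$ with $p(n)\le C|n|^{a-2}$. After rescaling $Y$, its covariance is $g=\sum_{k\ge0}p^{*k}$, and $g(n)\le C(1+|n|)^{-a}$.

For a finite interval $\Lambda$, let $Q=(\mathbf 1_{i=j}-p(i-j))_{i,j\in\Lambda}$. Then $\mathbf 1_{i=j}\le(Q^{-1})_{ij}\le g(i-j)$. Let $Y^*=Y-p*Y$. The projection of $(Y(i))_{i\in\Lambda}$ onto the span of $(Y^*(j))_{j\in\Lambda}$ has covariance $Q^{-1}$. As $\Lambda\uparrow\mathbb Z$, it converges to $Y$. As $\Lambda\uparrow\{1,2,\dots\}$, it converges to $Y-\mu$. Indeed, $Y^*(j)$ is a multiple of $\sum_{k\ge0}\pi_k\varepsilon(j+k)$, where $\sum\pi_kz^k=(1-z)^d$ is an outer function, so $(Y^*(j))_{j\ge1}$ and $(\varepsilon(j))_{j\ge1}$ have the same closed span. Total variation is lower semicontinuous under weak convergence. We may therefore assume that $W=(W_i)_{i\in\Lambda}$ has law $N(0,Q^{-1})$, where $\Lambda$ contains the supports of the bumps, provided the constants do not depend on $\Lambda$.

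\step{Clusters.} Given $W$, open each edge $\{i,j\}$ independently with probability $1-\exp(-2p(i-j)(W_iW_j)_+)$. In the joint density, a closed edge carries the factor $e^{-p(i-j)|W_iW_j|}$. An open edge carries the factor $2\sinh(p(i-j)|W_iW_j|)$ and forces equal signs. Hence, given $|W|$ and the edges, the connected components $\cC$ have independent uniform signs.

For $\kappa\in\mathbb R^\Lambda$, put $S=\sum_i\kappa_iW_i$ and $S_\cC=\sum_{i\in\cC}\kappa_iW_i$. Then $\E S^2=\E\sum_\cC S_\cC^2$. If $\kappa=Qu$, the law of $W+u$ has density $\exp(S-\E S^2/2)$ with respect to that of $W$. The conditional expectation of this density given $|W|$ and the edges is $D=e^{-\E S^2/2}\prod_\cC\cosh S_\cC$. By Pinsker's inequality, the square of the distance to be estimated is at most
\[
-\E\log D=\E\sum_\cC\big(S_\cC^2/2-\log\cosh S_\cC\big)\le\E\sum_\cC|S_\cC|^3.
\]
The cube root of the right side is a seminorm in $u$. It remains to prove that for an $R$-bump,
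\begin{equation}\label{eq:cubic}
\E\sum_\cC|S_\cC|^3\le CR.
\end{equation}

For such $u$,
\[
|(Qu)_i|\le\sum_{j\in\mathbb Z}p(i-j)|u(i)-u(j)|\le CR^{a-1}(1+|i|/R)^{a-2}.
\]
Since $W$ has constant sign on each cluster, we may take $\kappa_i$ equal to this upper bound. Let $v=Q^{-1}\kappa$, extended by zero outside $\Lambda$. Then
\begin{equation}\label{eq:potential}
\sum_i\kappa_i\le CR^a,\qquad0\le v_i\le C(1+|i|/R)^{-a},\qquad\sup_k\sum_ig(k-i)v_i^2\le CR^{1-a}.
\end{equation}
For the second bound, split $\sum_jg(i-j)\kappa_j$ at $|i-j|=(R+|i|)/2$. For the third, split at $|k-i|=R$ and use $2a>1$.

\step{The third moment.} Fix $k\in\Lambda$, let $\cC$ be its cluster, and put $S'=S-S_\cC$. Let $\E'$ denote expectation given $\cC$ and $(W_i)_{i\in\cC}$. The remaining coordinates have conditional density proportional to $e^{-\mathcal V(y)}$, where
\[
\mathcal V(y)=\frac12\sum_{i,j\notin\cC}Q_{ij}y_iy_j+\sum_{j\notin\cC}h_j|y_j|,\qquad h_j=\sum_{i\in\cC}p(j-i)|W_i|.
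\]
By symmetry $\E'S'=0$. Therefore
\begin{equation}\label{eq:deficit}
\E\big[|W_k|S_\cC^2\big]=\Cov[|W_k|,S^2]+\E\big[|W_k|\,(\E S^2-\E'S'^2)\big].
\end{equation}
Regression on $W_k$ shows that the first term is at most $Cv_k^2\le C$.

To bound the second term, let $v'=v\mathbf 1_{\Lambda\setminus\cC}$ and $\Xi=v'\cdot\nabla\mathcal V$. Integration by parts gives
\[
\E'[S'\Xi]=v'\cdot\kappa,\qquad\E'\Xi^2=v'\cdot Qv'+2\sum_{j\notin\cC}h_jv_j^2\nu_j,
\]
where $\nu_j$ is the density at zero of the $j$-th coordinate under $\E'$. Conditioning further on the other coordinates shows that
\[
\nu_j\le\Big(\int e^{-t^2/2-h_j|t|}dt\Big)^{-1}\le C(1+h_j).
\]
We have $\E'S'^2\ge2\E'[S'\Xi]-\E'\Xi^2$ and $\E S^2=v\cdot Qv$. Since $\kappa=Qv$, it follows that
\begin{align*}
\E S^2-\E'S'^2&\le(v-v')\cdot Q(v-v')+C\sum_{j\notin\cC}(h_j+h_j^2)v_j^2\\
&\le C\sum_{i\in\cC}(1+W_i^2)\big(v_i^2+(p*v^2)_i\big).
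\end{align*}
The last step uses $v\ge0$, the sign of the off-diagonal entries of $Q$, and Jensen's inequality for $h_j^2$. By the independence of the cluster signs and regression on $W_i$,
\[
\E\big[|W_k|(1+W_i^2)\mathbf 1_{i\in\cC}\big]=\E\big[W_k\,\mathrm{sgn}(W_i)(1+W_i^2)\big]\le Cg(k-i).
\]
As $g*p\le g$, relations \eqref{eq:deficit} and \eqref{eq:potential} give $\E[|W_k|S_\cC^2]\le CR^{1-a}$. Multiplying by $\kappa_k$ and summing over $k$ yields \eqref{eq:cubic}.
\end{proof}

\section{Proof of the theorems}\label{Sec:proof}

In the first two proofs, $T_L$ is as in Proposition \ref{Pro:sensitive}. The constants $c,c_1,C,y_0,r$ depend only on $c_0$ and on the constants of Lemmas \ref{Lem:decomp}--\ref{Lem:cov}. This gives the asserted uniformity in $G$.

\begin{proof}[Proof of Theorem \ref{Thm:shift}]
If a statistic is bounded by one, so is the local variable obtained from it by replacing $Y$ with $Y+x$. By Lemma \ref{Lem:local}(a), for any such statistic $T$ at scale $L$,
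\begin{equation}\label{eq:deriv}
\Big|\frac{d^k}{dx^k}\E_xT\Big|\le C_kL^{ka/2},\qquad x\in\mathbb R.
\end{equation}
The case $k=1$, $L=N$ proves \eqref{eq:lower}.

Let $h_L(x)=\E_xT_L$ and $\varphi_L(y)=h_L(yL^{-a/2})$. By \eqref{eq:deriv}, the first three derivatives of $\varphi_L$ are bounded. Moreover $\varphi_L^{(m)}(0)\ge c_0$, and $\varphi_L'(0)=0$ if $m=2$. So there is $y_0\in(0,1)$ such that $\varphi_L'(y)\ge c_0y/2$ on $[0,y_0]$ for all $L\ge L_0$. Hence
\begin{equation}\label{eq:slope}
h_L(x_2)-h_L(x_1)\ge c_1L^{a/2}(x_2-x_1)\quad\text{if }\ 0\le x_1\le x_2,\quad y_0/4\le x_2L^{a/2}\le y_0.
\end{equation}
For $L_0\le L\le N$, let $\overline T_L$ be the average of the first $\lfloor N/L\rfloor$ translates of $T_L$. By Lemma \ref{Lem:cov}(b), under every $\PP_x$,
\begin{equation}\label{eq:avg}
\Var\,\overline T_L\le C(L/N)^a.
\end{equation}

For small $z>0$, let $L(z)$ be the largest power of two with $zL(z)^{a/2}\le y_0/2$. Then $zL(z)^{a/2}>y_0/4$. Choose $x_0$ so that $L(x_0)\ge L_0$. For $N^{-a/2}\le z\le x_0$ we have $L_0\le L(z)\le N$. Define
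\[
\widehat x_N=\sup\big\{z\in[N^{-a/2},x_0]:\ \overline T_{L(z)}\ge h_{L(z)}(z)\big\},\qquad\sup\emptyset=0.
\]
Fix $x\in[0,x_0]$, and let $\Delta=AN^{-a/2}$ with $A\ge1$.

Divide $(x+\Delta,x_0]$ into the intervals on which $L(z)$ is constant. Let $z_0<z_1<\cdots$ be their left endpoints. Then $z_0-x=\Delta$, and $z_i-x\ge2^{(i-1)a/2}\Delta$ for $i\ge1$. If the inequality defining $\widehat x_N$ holds at some point of the $i$-th interval, then \eqref{eq:slope} gives $\overline T_L-h_L(x)\ge c_1L^{a/2}(z_i-x)$ for the corresponding $L$. By \eqref{eq:avg} and Chebyshev's inequality,
\[
\PP_x(\widehat x_N>x+\Delta)\le\sum_i\frac{CN^{-a}}{(z_i-x)^2}\le\frac C{A^2}.
\]

If $x<2\Delta$, then $\widehat x_N>x-2\Delta$ trivially. Otherwise put $z=x-\Delta\in[N^{-a/2},x_0]$ and $L=L(z)$. Since $z\le x\le2z$, \eqref{eq:slope} gives $h_L(x)-h_L(z)\ge c_1L^{a/2}\Delta$. Therefore
\[
\PP_x(\widehat x_N<x-\Delta)\le\PP_x\big(\overline T_L<h_L(z)\big)\le C/A^2.
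\]
As $N^{-a/2}=N^{H-1}$, this proves \eqref{eq:rate} after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:mix}]
Let $T_L'$ be the translate of $T_L$ by $(r+1)L$, and let $R=R_m(T_L)$. The variable $T_L-\E T_L$ has no chaos component of order below $m$. By Lemma \ref{Lem:local},
\[
\E[T_L\mid\cG_{rL}]-\E T_L=\frac R{m!}\wick{U_{rL}(1)^m}+\mathcal R,\qquad\|\mathcal R\|_2\le Cr^{-(m+1)a/2},
\]
and the main term has $L^2$ norm at most $Cr^{-ma/2}$. The same holds for $T_L'$, with the site $1$ replaced by $(r+1)L+1$. By (I) and \eqref{eq:sensitive},
\[
\Cov[T_L,T_L']\ge\frac{R^2}{m!}\gamma((r+1)L)^m-Cr^{-ma-a/2}\ge cr^{-ma}-Cr^{-ma-a/2}.
\]
Fix $r$ so large that the right side is positive. It does not depend on $L$. Both statistics are bounded by one, so their covariance is at most $4\alpha(rL)$. Since $L$ can be arbitrarily large and $\alpha$ is non-increasing, the theorem follows.
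\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:weak}]
An even $G$ is a function of $|y|$, so it suffices to treat $G(y)=|y|$.

The function $u(i)=x\min(1,(2-|i|/N)_+)$ equals $x$ on $[1,N]$, and it is $2x$ times a $2N$-bump. Lemma \ref{Lem:cluster} with $W=Y$ gives the first bound.

For the second bound, $\mu(i)=\sum_{s\ge0}\psi_{i+s}\varepsilon(-s)$, and the $k$-th differences of $\psi_j$ are $O(j^{d-1-k})$. So the $k$-th differences of $\mu(i)$ have $L^2$ norm $O(i^{-a/2-k})$ for $k=0,1,2$. Summing differences over a dyadic range, we obtain random variables $\Theta_j$ with $\|\Theta_j\|_2\le C$ and
\[
\max_{2^{j-1}\le i\le2^{j+1}}\big(|\mu(i)|+2^j|\mu(i+1)-\mu(i)|\big)\le\Theta_j2^{-ja/2},\qquad j\ge1.
\]
Let $\chi_j$ be the piecewise linear hat function with peak $1$ at $2^j$ and support $[2^{j-1},2^{j+1}]$. Then $\chi_j\mu$ is $C\Theta_j2^{-ja/2}$ times a $2^{j+1}$-bump. Also $\sum_{j=j_1}^{j_2}\chi_j\mu=\mu$ on $[2^{j_1},2^{j_2}]$.

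Condition on $(\varepsilon(j))_{j\le0}$. This fixes $\mu$ and the past of $Y$, and leaves the law of $W=Y-\mu$ unchanged. By Lemma \ref{Lem:cluster}, the expected total variation distance between the conditional law of $|Y|$ on $[2^{j_1},2^{j_2}]$ and the law of $|W|$ on that interval is at most
\[
C\,\E\Big(\sum_{j\ge j_1}\Theta_j2^{j(1/3-a/2)}\Big)^{3/2}\le C2^{j_1(1/2-3a/4)}.
\]
The series converges because $a>2/3$. Replacing the law of $|W|$ by the unconditional law of $|Y|$ at most doubles the bound. Let $j_2\to\infty$, and take $j_1=\lfloor\log_2n\rfloor$ for $n\ge2$. This gives $\beta(n)\le Cn^{1/2-3a/4}=Cn^{3H/2-1}$.
\end{proof}

\end{document}
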